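# Instability thresholds of the N/2 nonlinear normal mode in Fermi-Pasta-Ulam-Tsingou chains with an arbitrary analytic potential

Claude

*Autonomous unpublished manuscript*

## Abstract

The $N/2$ mode is an exact periodic orbit of every Fermi-Pasta-Ulam-Tsingou (FPUT) chain with fixed ends and even size $N$. For the pure $\alpha$ and $\beta$ models, truncated expansions and simulations have given an instability threshold $\varepsilon_c\propto N^{-1}$ and a stability time $T\propto(\varepsilon-\varepsilon_c)^{-1/2}$. We solve the problem rigorously for every analytic potential with a nondegenerate minimum. Either the mode is stable on an energy interval independent of $N$, as in the Toda chain, or $\varepsilon_c\simeq cN^{-2/d}$, with an explicit constant $c$ and an explicit integer $d\ge1$. Every such integer occurs. In the second case the law for $T$ holds for all large $N$. For the $\alpha+\beta$ model with $\alpha\neq0$ and $3\beta>2\alpha^2$, the threshold is asymptotic to $\pi^2/[2(3\beta-2\alpha^2)N^2]$. The exponent of the stability time is therefore universal, while the exponent of the threshold is not.

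## 1. Introduction

An anharmonic chain can stay far from equipartition for a very long time [1]. The extreme examples are the nonlinear normal modes (NNMs), periodic orbits on which symmetry confines the energy to one mode [2–4]. A chain prepared close to such an orbit must leave it before it can thermalize. This raises two questions: at what energy does the orbit become unstable, and how quickly is it then left?

Much of the literature concerns the zone-boundary mode [2,5], for which rigorous results are available [6]. The $N/2$ mode of a chain with fixed ends has the different pattern $(1,0,-1,0,\dots)$. In the FPUT-$\beta$ chain its threshold was found numerically to scale as $N^{-1}$ [7]. Chechin and Ryabov [8], extending a perturbative method of Leo and Leo [9], obtained $2\pi/(3\beta N)$ for this pattern on a ring. They found $N^{-2}$ for all the other symmetry-determined NNMs of the hard $\beta$ chain.

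The closest work is that of Peng, Fu, Zhang and Zhao [10], who compared the $\alpha$ and $\beta$ chains with fixed ends. From truncated Floquet expansions and simulations they obtained
$$
\alpha^2\varepsilon_c\approx\frac{0.33}{N},\qquad \beta\varepsilon_c\approx\frac{\pi}{3N},
$$
and $T\propto(\varepsilon-\varepsilon_c)^{-1/2}$ in both models. Fu, Wang, Zhang and Zhao [11] later observed the same exponent $-1/2$ for the $2N/3$ mode of the $\alpha$ chain and argued that it does not depend on the model. These studies leave open what happens when odd and even nonlinearities act together. They also do not control the remainders of the expansions as $N\to\infty$.

Here we determine the leading asymptotics of the threshold, including its constant, for every analytic potential, and we prove the square-root law. The answer is governed by a function $G(\varepsilon)$ that does not involve $N$ and vanishes identically for the Toda potential. The distance from the Toda chain is known to control thermalization times [12,13]. In our problem its sign matters as well. Our tools, Krein theory [14] and the Lyapunov–Schmidt reduction, are classical. The new step is a reduction that is uniform in $N$ and retains enough symmetry to resolve arbitrarily narrow instability intervals.

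Section 2 introduces the models and the orbit. Section 3 gives the Floquet analysis and the main theorem. Section 4 applies it to particular chains, and Sec. 5 concludes. The detailed proofs are in Appendices A–E.

## 2. The models and the N/2 mode

### 2.1 The models

Let $N$ be even, $x_0=x_N=0$, $r_j=x_j-x_{j-1}$, and
$$
H=\sum_{j=1}^N\Big[\frac{\dot x_j^2}{2}+V(r_j)\Big],\qquad V(r)=\frac{r^2}{2}+\frac{\alpha r^3}{3}+\frac{\beta r^4}{4}+\cdots .\tag{1}
$$
The potential is real analytic near $0$ and independent of $N$. Its even and odd parts are $V_e$ and $V_o$. If $V$ is not even, we write
$$
V_o(r)=\frac{\gamma\, r^{n+2}}{n+2}+\cdots,\qquad \gamma\ne0,\quad n\text{ odd}.
$$
The energy density is $\varepsilon=H/N$. Dividing by $N-1$ instead, as in [10], changes no leading asymptotics. The symbol $\simeq$ means that the ratio of the two sides tends to $1$.

### 2.2 The N/2 mode solution

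Put $x_j=x(t)\sin(j\pi/2)$. Then $r_j=S_jx$, where $(S_j)=(1,-1,-1,1,\dots)$ has period four. The equations of motion reduce to
$$
\ddot x=-2V_e'(x),\qquad \varepsilon=\tfrac14\dot x^2+V_e(x).\tag{2}
$$
We consider the small oscillations of (2), with amplitude $A=x(0)$ and frequency $\Omega$, and set $\tau=\Omega t$. The function $x(\tau)$ is even, and $x(\tau+\pi)=-x(\tau)$. Since $V_e$ is even, the quantities
$$
A^2=2\varepsilon+O(\varepsilon^2),\qquad \Omega^2=2+O(\varepsilon),\qquad x/A=\cos\tau+O(\varepsilon)
$$
are analytic in $\varepsilon$. Along the orbit the stiffness of bond $j$ is $a+S_jb$, where
$$
a=V_e''(x),\qquad b=V_o''(x).
$$

## 3. Floquet theory of the N/2 mode for a general potential

Let $\Lambda_N(\varepsilon)\ge0$ be the largest real part of a Floquet exponent. We call the mode *stable* if $\Lambda_N=0$, and we define
$$
\varepsilon_c(N)=\inf\{\varepsilon>0:\Lambda_N(\varepsilon)>0\}.
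$$

### 3.1 The four-mode equations

Expand a perturbation as $\delta r_j=\sum_{k=1}^{N-1}u_k\cos[(j-\frac12)\pi k/N]$. As in the $\alpha$ model [10], the modes couple in groups of four. For $1\le k\le N/4$, put
$$
\kappa=\pi k/N,\qquad s=\sin\kappa,\qquad \sigma=s^2,
$$
and let $u=(w,p,q,v)^{\mathsf T}$, where
$$
w=u_k,\qquad p,q=\frac{u_{N/2-k}\pm u_{N/2+k}}{\sqrt2},\qquad v=u_{N-k}.
$$
The variational equations split into the blocks (see Appendix A)
$$
\ddot u=-K(a+bS)u,\qquad K=\operatorname{diag}\big(2-2\cos\kappa,\ 2(I-sY),\ 2+2\cos\kappa\big).\tag{3}
$$
Here $Y$ exchanges $p$ with $q$, while $S$ exchanges $w$ with $p$ and $q$ with $v$.

### 3.2 The threshold and the stability time

We define $G(\varepsilon)$ as the number for which
$$
\frac{\Omega^2}{2}q''+aq+bv=G\cos\tau,\qquad \frac{\Omega^2}{4}v''+av+bq=0\tag{4}
$$
has an even $2\pi$-periodic solution with $q=\cos\tau+{}$other harmonics. Appendix B shows that, for small $\varepsilon$, this number is unique and analytic in $\varepsilon$, with $G(0)=0$. Each Taylor coefficient of $G$ follows from a finite harmonic balance.

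If $G\not\equiv0$, let $\ell$ be the order of its zero at $\varepsilon=0$. By the sign of $G$ we mean its sign for small $\varepsilon>0$.

The odd part of the potential also enters through a few explicit quantities. Write $b=\eta B(\tau)$ and $\rho=\eta^2$, where
$$
\eta=\frac{(n+1)\gamma A^n}{2^n}\binom{n}{\frac{n+1}2},\qquad B=\sum_{j\ \rm odd}B_je^{ij\tau}+O(\varepsilon),\qquad B_j=\binom{n}{\frac{n+j}2}\Big/\binom{n}{\frac{n+1}2}.
$$
Define
$$
U_\pm=\sum_{j=2,4,\dots}\frac{(B_{j-1}\pm B_{j+1})^2}{j^2/2-1},\qquad \psi(z)=2z+(1-z)(U_+-2zU_-).\tag{5}
$$
Since $1=B_1\ge B_3\ge\dots\ge0$, we have $0<U_-\le1\le U_+$. If $\alpha\ne0$, then $\rho\simeq2\alpha^2\varepsilon$ and $U_\pm=1$. If $V$ is even, we put $\eta=\rho=0$, $B=2\cos\tau$ and $U_\pm=1$.

Finally, let
$$
\Theta(\varepsilon)=
\begin{cases}
2G, & \text{if $V$ is not even and } G>0,\\[4pt]
\displaystyle\inf_{1/2<z<1}\frac{G^2+|G|\rho\,\psi(z)/(1-z)}{(2z-1)^2}, &\text{otherwise.}
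\end{cases}\tag{6}
$$
For even $V$ this is $\Theta=G^2$. Whenever $G\not\equiv0$ we have $\Theta\simeq\Theta_0\varepsilon^d$, with $\Theta_0>0$ and
$$
d=\begin{cases}2\ell,& V\text{ even},\\ \ell,& V\text{ not even},\ G>0,\\ \ell+\min(\ell,n),& V\text{ not even},\ G<0.\end{cases}\tag{7}
$$

**Theorem.** *Let $V$ be any potential of the form (1).*

*(i) If $G\equiv0$, there is $\varepsilon_0>0$ such that the mode is stable for all even $N$ and all $0<\varepsilon<\varepsilon_0$.*

*(ii) If $G\not\equiv0$, then as $N\to\infty$,*
$$
\varepsilon_c(N)\simeq\varepsilon_N:=\Big(\frac{\pi^2}{\Theta_0N^2}\Big)^{1/d}.\tag{8}
$$

*(iii) If $G\not\equiv0$ and $N$ is large enough, the block $k=1$ loses stability first, and there is $C_N>0$ such that*
$$
\Lambda_N(\varepsilon)\simeq C_N(\varepsilon-\varepsilon_c)^{1/2}\qquad\text{as }\varepsilon\downarrow\varepsilon_c.\tag{9}
$$

*(iv) Fix $N$ and $\varepsilon$ with $\Lambda_N>0$, and fix a sufficiently small $\xi>0$. Let $T_\delta$ be the least time in which a solution of the nonlinear chain, starting within phase-space distance $\delta$ of the orbit, can reach distance $\xi$ from it. Then*
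$$
T:=\lim_{\delta\to0}\frac{T_\delta}{\ln(1/\delta)}=\frac1{\Lambda_N}.
$$
*In the situation of (iii), therefore, $T\simeq C_N^{-1}(\varepsilon-\varepsilon_c)^{-1/2}$.*

### 3.3 The mechanisms of instability

At small energy only blocks with small $\kappa$ can be unstable (Appendix A). For these blocks, write the small Floquet exponents as $\pm is\sqrt z$. Appendix B shows that there are three values of $z$. As long as $(G^2+|G|\rho)/\sigma$ is bounded, they solve
$$
(1-z)\Big[(2z-1)^2-\frac{G^2}{\sigma}\Big]+\frac{G\rho}{\sigma}\psi(z)+o(1)=0.\tag{10}
$$
The block is stable exactly when all three are real and nonnegative.

In the harmonic limit, $z=1$ is a long sound wave, and the double root $z=1/2$ represents the sidebands $N/2\pm k$. The three lines of (7) correspond to three mechanisms.

- If $V$ is even, one sideband root passes through $z=0$.
- If $V$ is not even and $G>0$, the two sidebands collide with each other. This is an instability of modulational type [15]. It occurs at $G\simeq\sigma/2$, where it is hidden in the remainder of (10), and it requires the finer analysis of Appendix C.
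- If $V$ is not even and $G<0$, the threshold is given, to leading order, by the collision of one sideband with the sound wave.

## 4. Results for particular chains

### 4.1 The FPUT-α+β chains

Let $V=r^2/2+\alpha r^3/3+\beta r^4/4$ and $\Delta=3\beta-2\alpha^2$. Appendix E gives
$$
G=\Delta\,\varepsilon+O(\varepsilon^2),\qquad\text{and}\qquad G\simeq\tfrac43\alpha^4\varepsilon^2\ \text{ if }\Delta=0,\ \alpha\neq0.\tag{11}
$$
The theorem then covers every anharmonic chain of this family:

| Parameters | Leading term of $\varepsilon_c$ |
|---|---|
| $\alpha\ne0,\ \Delta>0$ | $\pi^2/(2\Delta N^2)$ |
| $\alpha\ne0,\ \Delta=0$ | $\sqrt{3/8}\;\pi/(\alpha^2N)$ |
| $\alpha\ne0,\ \Delta<0$ | $\pi/(\sqrt{\Theta_0}\,N)$ |
| $\alpha=0,\ \beta\ne0$ | $\pi/(3\lvert\beta\rvert N)$ |

In the third line,
$$
\Theta_0=\min_{1/2<z<1}\frac{\Delta^2(1-z)+2\alpha^2|\Delta|(1-z+2z^2)}{(1-z)(2z-1)^2}.
$$

The last line of the table proves the leading term found in [10] for the $\beta$ model. For the $\alpha$ model, the substitution $Z=2z-1$ gives
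$$
\Theta_0=4\alpha^4\min_{0<Z<1}\frac{Z^2+3}{Z^2(1-Z)}.
$$
The minimizer solves $Z^3+9Z=6$, so $Z=9^{1/3}-3^{1/3}$, and the minimum of the fraction is $2/(2-3Z)$. Hence
$$
\lim_{N\to\infty}N\alpha^2\varepsilon_c=\frac\pi2\sqrt{1-\tfrac32\big(9^{1/3}-3^{1/3}\big)}\approx0.3267.\tag{12}
$$
This is the exact value of the coefficient $0.33$ of [10].

For $\alpha\neq0$ and $\Delta>0$, Eq. (D1) below gives $C_N\simeq\pi|\alpha|/(2N)$. In this case we also obtain the growth rate on the whole scale $\varepsilon=\mathcal E/N^2$. For each fixed $\mathcal E>0$ (see Appendix D5),
$$
\lim_{N\to\infty}N^2\Lambda_N\Big(\frac{\mathcal E}{N^2}\Big)=\max_{k\ge1}\bigg\{\frac18\Big[\Delta\mathcal E-\frac{\pi^2k^2}{2}\Big]\Big[\frac{\pi^2k^2}{2}-(\Delta-4\alpha^2)\mathcal E\Big]\bigg\}_+^{1/2},\tag{13}
$$
where $\{\cdot\}_+$ is the positive part. If the expression in braces is negative for every $k$, then $\Lambda_N=0$ for large $N$.

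It follows that for $\beta>22\alpha^2/9$ the mode regains stability when
$$
\frac{\pi^2}{2(\Delta-4\alpha^2)}<\mathcal E<\frac{2\pi^2}{\Delta}.
$$
A return to stability was observed numerically for a different mode in [11]. As $\alpha\to0$, the unstable intervals in (13) shrink to points. This explains how the pure $\beta$ chain remains stable up to order $N^{-1}$.

### 4.2 Chains with higher-order anharmonicity

Adding $\chi_0r^{2l+2}/(2l+2)$ to any potential changes $G$ by (see Appendix E)
$$
2^{1-l}(2l+1)\binom{2l}{l-1}\chi_0\,\varepsilon^l+O(\varepsilon^{l+1}).\tag{14}
$$

Consider first the family $V=r^2/2+\gamma r^M/M$, whose members $M=3,4$ were treated in [10]. For even $M$, Eqs. (7) and (14) give $d=M-2$. For odd $M=n+2$ we have $a=1$ and $\Omega^2=2$, and Eq. (B3) gives $G\simeq(U_+-2)\rho$. Now $U_+=1$ for $n=1$ and $U_+=113/63<2$ for $n=3$. For $n\ge5$ we have $B_3=(n-1)/(n+3)\ge1/2$, so $U_+\ge9/4$. Consequently
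$$
\varepsilon_c\propto\begin{cases}N^{-1/(M-2)},&M=3,5,\\ N^{-2/(M-2)},&\text{all other }M\ge3.\end{cases}\tag{15}
$$
The $\alpha$ model is thus one of only two exceptions in this family.

Next, let $\alpha=0$ and $\beta>0$, so that $G\simeq3\beta\varepsilon$. Any nonzero odd term, however high its order, lowers the threshold from $\pi/(3\beta N)$ to $\pi^2/(6\beta N^2)$. The resulting instability is weak, since $C_N^2$ is proportional to $\rho$ by (D1).

### 4.3 The Toda chain and its perturbations

Let $V=(e^{2\alpha r}-1-2\alpha r)/(4\alpha^2)$. The chain with fixed ends is the invariant submanifold $x_{-j}=-x_j$ of a ring of $2N$ particles. Relative to its centre of mass, the Toda ring has global analytic canonical coordinates $(X_k,Y_k)$ in which the Hamiltonian depends only on the actions $(X_k^2+Y_k^2)/2$ [16].

Solutions of the variational equations therefore grow at most linearly, and $\Lambda_N\equiv0$. By part (ii) of the theorem, $G\equiv0$.

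Now add $\chi_0r^{2l+2}/(2l+2)$ to the Toda potential. Equations (7) and (14) give $d=l$ if $\chi_0>0$ and $d=l+1$ if $\chi_0<0$. Every integer $d\ge1$ occurs.

## 5. Conclusions and discussions

We have determined the large-$N$ instability threshold of the $N/2$ mode for every analytic potential of the form (1). When the threshold tends to zero, the possible exponents in $\varepsilon_c\propto N^{-\zeta}$ are exactly $\zeta=2,1,\frac23,\frac12,\dots$. The stability time always diverges with exponent $-1/2$. The pure $\alpha$ and $\beta$ chains share the value $\zeta=1$ but reach it through different bifurcations, and a chain containing both nonlinearities can have $\zeta=2$.

The values $\zeta=1$ and $\zeta=2$ have been associated with different kinds of chaos [7]. Our results show that, for one and the same mode, $\zeta$ can change under an arbitrarily small change of the potential. Moreover, by (13), the time needed to leave the mode need not decrease as the energy increases.

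Stability in this paper is spectral, and we make no claim about nonlinear stability below the threshold. The asymptotics hold for a fixed potential. They are not uniform as the potential approaches a boundary between the cases in (7).

## Appendix A: The blocks and the absence of other resonances

The variational equation is $\delta\ddot r=-\mathcal K(a+bS_j)\delta r$, where $-\mathcal K$ is the discrete Neumann Laplacian. Its eigenvectors are $\phi_\kappa(j)=\cos[(j-\frac12)\kappa]$, with $\mathcal K\phi_\kappa=(2-2\cos\kappa)\phi_\kappa$. Since $S_j=\sqrt2\,\phi_{\pi/2}(j)$,
$$
S_j\phi_\kappa=\frac{\phi_{\pi/2-\kappa}+\phi_{\pi/2+\kappa}}{\sqrt2},\qquad S_j\phi_{\pi-\kappa}=\frac{\phi_{\pi/2-\kappa}-\phi_{\pi/2+\kappa}}{\sqrt2}.
$$
Together with $S_j^2=1$, this gives (3).

For $k=N/4$ the four modes coincide in pairs. The true system is then a quotient of (3), and its multipliers are among those of (3). The remaining mode obeys $\ddot u_{N/2}=-2au_{N/2}$. This equation has the periodic solution $\dot x$, so both its multipliers equal $1$.

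**Lemma 1.** *For every $\kappa_0>0$ and all sufficiently small $\varepsilon$, system (3) is stable for all $\kappa\in[\kappa_0,\pi/4]$.*

*Proof.* System (3) is Hamiltonian. It is invariant under a shift by half a period combined with $(p,q)\to-(p,q)$. Its monodromy matrix is therefore the square of the half-period map followed by this sign change.

At $\varepsilon=0$ the latter map is a direct sum of equally oriented rotations through angles $\pi\varpi_i$. With $\varphi=\kappa/2\in(0,\pi/8]$,
$$
\varpi_1=\sqrt2\sin\varphi,\qquad \varpi_{2,3}=\cos\varphi\mp\sin\varphi-1,\qquad \varpi_4=\sqrt2\cos\varphi.
$$
By Krein's theorem [14], if $\varpi_i+\varpi_j\notin2\mathbb Z$ for all $i,j$, including $i=j$, then every nearby symplectic matrix has its spectrum on the unit circle.

The four numbers lie in $(0,0.55)$, $(-0.46,0)$, $(0,0.31)$ and $(1.3,1.42)$, respectively. These bounds settle all sums except
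$$
\varpi_1+\varpi_2=\sin\varphi\,\big(\sqrt2-1-\tan\tfrac\varphi2\big)>0,\qquad \varpi_2+\varpi_3=2\cos\varphi-2<0,
$$
and these two have modulus less than $1$. Compactness of $[\kappa_0,\pi/4]$ completes the proof. ∎

For small $\kappa$ and $\varepsilon$, two multipliers lie near $e^{\pm2\pi i\sqrt2}$. They are simple, so they stay on the unit circle. The other six lie near $1$.

## Appendix B: The reduced characteristic equation

### B1. Reduction to a 5×5 matrix

The number $i\nu$ is a Floquet exponent of (3) exactly when
$$
\mathcal L=K^{-1}(\Omega\partial_\tau+i\nu)^2+a+\eta BS
$$
has a $2\pi$-periodic null vector. For real parameters, $\mathcal L$ is real and symmetric in the basis $e^{ij\tau}$. For the moment we treat $\eta$ as independent of $\varepsilon$.

We retain five vectors. One is the constant in the component $w$. The others, $p_\pm$ and $q_\pm$, are the functions $(e^{i\tau}\pm e^{-i\tau})/\sqrt2$ in the components $p$ and $q$.

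In the complementary equations, multiply the $w$ row by $2-2\cos\kappa$. At $\nu=s=\varepsilon=\eta=0$, the complementary operator is then diagonal. Its symbols are $-2j^2$ for $w$ ($j\ne0$), $1-j^2$ for $p$ and $q$ ($j\ne\pm1$), and $1-j^2/2$ for $v$. It is therefore invertible from $H^2$ to $L^2$, and the inverse is analytic in a fixed neighbourhood of this point.

Eliminating the complement gives a symmetric $5\times5$ matrix $L_0$, the Schur complement, which is singular exactly when $\mathcal L$ is. It is analytic in $(\nu,s,\varepsilon,\eta)$, apart from the explicit term $-\nu^2/(2-2\cos\kappa)$ in its $ww$ entry. It inherits three symmetries:

- $\nu\to-\nu$ changes the signs of $p_-$ and $q_-$;
- $s\to-s$ changes the signs of $q_\pm$;
- $\eta\to-\eta$ changes the sign of $w$.

Thus $(2-2\cos\kappa)\det L_0$ is analytic in $(\nu^2,\sigma,\varepsilon,\rho)$. At $\sigma=\varepsilon=\rho=0$ it equals $-\nu^6(2-\nu^2/4)^2$. By Rouché's theorem it has exactly three small roots $\nu^2$, and these give all the multipliers near $1$.

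### B2. Structure of the matrix

Put $\nu=sy/\sqrt2$ and $z=y^2/2$, so that $\nu^2=\sigma z$. Order the basis as $(w;\,p_+,q_-;\,q_+,p_-)$, and divide the last two rows and columns by $s$. This gives
$$
L=\begin{pmatrix}W&h_1^{\mathsf T}&h_2^{\mathsf T}\\ h_1&\mathsf A&\mathsf B\\ h_2&\mathsf B^{\mathsf T}&\mathsf C\end{pmatrix}.
$$
Let $g=G/\sigma$. We do not assume that $g$ is bounded.

**Lemma 2.** *As $\varepsilon,\sigma\to0$, uniformly for bounded complex $y$,*
$$
\begin{gathered}
W=1-z+o(1),\qquad h_1=\eta\big[(\sqrt2,0)^{\mathsf T}+o(1)\big],\qquad h_2=\eta\,o(1),\\
\mathsf B=-\begin{pmatrix}1&y\\y&1\end{pmatrix}+o(1),\qquad
\mathsf C=\begin{pmatrix}g&0\\0&0\end{pmatrix}-\begin{pmatrix}1+y^2/4&y\\y&1+y^2/4\end{pmatrix}+o(1),
\end{gathered}\tag{B1}
$$
*and*
$$
\mathsf A=\sigma\mathsf C+\rho\big[\operatorname{diag}(2-U_+,\,U_-)+o(1)\big],\qquad \mathsf B-\mathsf B^{\mathsf T}=O(\rho).\tag{B2}
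$$

*Proof.* At $s=\nu=0$, the symmetries make the lower $4\times4$ block of $L_0$ diagonal. Its $q_+$ entry is $G$, by (4). This also proves that $G$ is well defined and analytic in $\varepsilon$.

Its $p_-$ entry is zero. Indeed, at $s=0$ the eliminated part of $w$ vanishes, and the odd function $\dot x$ solves $\frac12\Omega^2p''+ap=0$.

Call the $p_+$ and $q_-$ entries $E$ and $J$. The entry $E$ does not depend on $\eta$, and at $\eta=0$ we have $G=E$ and $J=0$. To leading order, eliminating $v$ adds
$$
-\eta^2\sum_{j\ \rm even}\frac{(B_{j-1}\pm B_{j+1})^2}{2(1-j^2/2)}
$$
to the $q_\pm$ entry. Hence
$$
G=E+\rho\,[U_+-2+o(1)],\qquad J=\rho\,[U_-+o(1)].\tag{B3}
$$

At fixed $y$, the change $s\to-s$ reverses only $q_+$ and $p_-$. The entries of $L_0$ joining these two vectors to the other three are therefore odd in $s$, and all other entries are even. It follows that $L$ is analytic in $(y,\sigma,\varepsilon,\eta)$, except for the single term $g$.

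At $\varepsilon=\eta=0$, the lower block of $L_0$ is
$$
I-\frac{(I+sY)(2+\nu^2+2\sqrt2\,\nu Y')}{2(1-\sigma)},
$$
where $Y'$ exchanges the labels $+$ and $-$. This gives the limits of $\mathsf B$ and $\mathsf C$. The limit of $W$ follows from $2-2\cos\kappa\simeq\sigma$. The vectors $h_i$ are odd in $\eta$. At $\varepsilon=0$, their only first-order term is the direct coupling $\sqrt2\,\eta$ between $w$ and $p_+$. This proves (B1).

At $\eta=0$ the operator on $(p,q)$ commutes with $Y$, which exchanges the pairs $(p_+,q_-)$ and $(q_+,p_-)$. Thus $\mathsf A-\sigma\mathsf C$ and $\mathsf B-\mathsf B^{\mathsf T}$ vanish at $\eta=0$. Both are even in $\eta$, so each is $\rho$ times an analytic matrix. At $\sigma=0$ the first equals $\operatorname{diag}(E-G,J)$, and (B3) gives (B2). ∎

### B3. The cubic

Put
$$
m=1+|g|,\qquad P=\frac{G^2}{\sigma},\qquad P'=\frac{|G|\rho}{\sigma},\qquad \theta=\sigma m^2+\rho m=P+P'+o(1).
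$$
We *balance* $L$ by multiplying the rows and columns of the first pair by $\sqrt m$ and those of the second pair by $1/\sqrt m$. This does not change $D=\det L$, which is an analytic function of $z$. If $\theta$ is bounded, so are all the balanced entries.

Suppose that $\theta$ is bounded and $|g|\to\infty$. Up to $o(1)$, the balanced diagonal blocks are
$$
m\operatorname{diag}\big(G+(2-U_+)\rho,\ U_-\rho\big)\qquad\text{and}\qquad\operatorname{diag}(g/m,\,0).
$$
Expanding along the first row and column gives
$$
\begin{gathered}
D=Wf+2\rho g\,[1+o(1)],\\
f=(2z-1)^2-P-g\rho\,(2-U_++2zU_-)+o(1),
\end{gathered}\tag{B4}
$$
where $f$ is the determinant of the lower $4\times4$ block. Hence $D$ equals the left side of (10). If instead $g$ is bounded, both expressions tend to $(1-z)(2z-1)^2$. By passing to subsequences, (10) holds whenever $\theta$ is bounded.

Rouché's theorem now gives three bounded roots $z$. By the count in B1, they account for all the multipliers near $1$. The growth rate of the block is $s\max|\operatorname{Im}\sqrt z|$.

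All these estimates, and those of Lemma 3 below, also hold on complex discs $|\varepsilon'-\varepsilon|<\varepsilon/2$, with $m$ held fixed. The reason is that each of $G$ and $\rho$ is either zero or a power of $\varepsilon$ times a nonvanishing analytic function. By Cauchy's inequality, the estimates may be differentiated with $\partial_y$, $\partial_z$ and $\varepsilon\partial_\varepsilon$.

## Appendix C: The sideband pair and stability below the threshold

**Lemma 3.** *Suppose that $\varepsilon,\sigma,\theta\to0$. For $|y-1|\le1/4$, the equation $D=0$ is equivalent to*
$$
F(y):=\zeta^2+c\,(\rho\chi-\sigma c)=0.\tag{C1}
$$
*Here $\zeta$, $c$ and $\chi$ are analytic, real for real arguments, and satisfy*
$$
\begin{gathered}
\zeta=y-1+o(1),\qquad c=\frac g2-\Big(1-\frac y2\Big)^2+o(m),\\
\chi=\frac{z}{1-z}+\frac{U_+-U_-}{2}+o(1).
\end{gathered}
$$

*Proof.* Since $W$ is bounded away from zero, we can eliminate $w$. This preserves the estimates for $\mathsf A,\mathsf B,\mathsf C$, except that $2-U_+$ in (B2) becomes $2-U_+-2/(1-z)$. Call the resulting diagonal matrix $\mathsf D$.

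In each pair use the basis $e_\pm=(1,\pm1)^{\mathsf T}/\sqrt2$, and balance the matrix. Then $m\mathsf A=o(1)$ and $\mathsf C/m=O(1)$. Up to $o(1)$, the matrix $\mathsf B$ is diagonal, with entries $-1-y$ on $e_+$ and $y-1$ on $e_-$.

The block belonging to the two vectors $e_+$ is
$$
\begin{pmatrix}o(1)&-1-y+o(1)\\-1-y+o(1)&O(1)\end{pmatrix}.
$$
Its inverse is bounded and has lower right entry $o(1)$. The first vector $e_-$ couples to this block through $(o(1),o(1))$, and the second through $(o(1),O(1))$. Eliminating the block therefore leaves
$$
\begin{pmatrix}m\tilde c&\zeta\\ \zeta&c/m\end{pmatrix},
$$
with $\zeta$ and $c$ as stated.

It remains to compute $\tilde c$. If $\mathsf A=\sigma\mathsf C$ and $\mathsf B=\mathsf B^{\mathsf T}$ held exactly, the matrix without either rescaling would be invariant under exchange of the two pairs. We would then have $\tilde c=\sigma c$ exactly.

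By (B2), the true balanced matrix differs from such a matrix by $m\rho[\mathsf D+o(1)]$ in the first diagonal block and by $O(\rho)$ in the off-diagonal blocks. The first vector $e_-$ has only $o(1)$ couplings to the eliminated block. This difference therefore changes $m\tilde c$ by $m\rho[e_-^{\mathsf T}\mathsf De_-+o(1)]$. It changes $c/m$ by $O(m\rho)$, and hence $\sigma c$ by $O(\sigma m^2\rho)=o(\rho)$.

Thus $\tilde c=\sigma c-\rho\chi$ with $\chi=-e_-^{\mathsf T}\mathsf De_-+o(1)$, which is the stated expression. The determinant $\tilde cc-\zeta^2$ equals $-F$. ∎

Since $F=(y-1)^2+o(1)$, it has exactly two roots near $1$. They are either real or complex conjugate. Let $y_0$ be the real zero of $\zeta$, and put
$$
c_0=c(y_0)=\frac g2-\frac14+o(m).\tag{C2}
$$
Note that $\chi(y_0)\to\psi(1/2)\ge1$.

**Lemma 4.** *Along any sequence with $\varepsilon\to0$, $\kappa\in(0,\pi/4]$ and $\limsup\Theta/\sigma<1$, system (3) is eventually stable.*

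*Proof.* Otherwise there is an unstable subsequence. By Lemma 1, $\kappa\to0$ along it.

In the first case of (6) we have $g>0$ and $\limsup g<1/2$, so $\theta\to0$. In the second case,
$$
\frac\Theta\sigma=\inf_{1/2<z<1}R(z),\qquad R(z)=\frac{P+P'\psi(z)/(1-z)}{(2z-1)^2}.
$$
Since $U_-\le1$, we have $\psi(z)/(1-z)>U_+$ on $(0,1)$. Therefore
$$
\inf R\ge P+P'U_+,\qquad\text{with strict inequality if }P'>0.\tag{C3}
$$
In particular $\theta$ is bounded, and we may assume that $(P,P')$ converges.

Suppose first that $\theta\to0$. By (10), one root $z$ is simple and close to $1$, hence real. The other two are given by (C1). Either $\rho=0$, or $\limsup g<1/2$ and then $c_0<0$ by (C2). In both cases
$$
F(y_0)=c_0(\rho\chi-\sigma c_0)\le0.
$$
Thus $F$ has a real root, so both its roots are real and the block is stable.

Suppose next that $(P,P')$ has a nonzero limit, denoted by the same letters. Then $G<0$ or $\rho=0$, and $D$ converges to
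$$
Q(z)=(1-z)\big[(2z-1)^2-P\big]-P'\psi(z)=(1-z)(2z-1)^2\,[1-R(z)].\tag{C4}
$$
The infimum of $R$ is continuous in $P,P'\ge0$, so $\inf R<1$ in the limit.

If $P'=0$, then $0<P<1$ and the roots are $1$ and $(1\pm\sqrt P)/2$. If $P'>0$, then $Q(0)>0$ by (C3), $Q(1/2)<0$, $Q>0$ at a minimizer of $R$, and $Q(1)<0$. In both cases $Q$ has three simple positive roots. So does $D$ eventually, which is a contradiction. ∎

If $G\equiv0$, then $\Theta\equiv0$, and Lemma 4 proves part (i) of the theorem.

If $G\not\equiv0$, Lemma 4 gives $\liminf\varepsilon_c/\varepsilon_N\ge1$. Since $\sin^2(2\pi/N)\simeq4\pi^2/N^2$, it also shows that all blocks with $k\ge2$ are stable for $\varepsilon\le2^{1/d}\varepsilon_N$ and large $N$.

## Appendix D: The onset of instability

In D1–D4 we take $k=1$ and let $X=\varepsilon/\varepsilon_N$ range over a small fixed interval around $1$.

We call a real double root $z_c$ of $D(\cdot,\varepsilon_*)$ a *transversal fold* if $D_{zz}D_\varepsilon\ne0$ there. By the Weierstrass preparation theorem, the two nearby roots then satisfy
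$$
(z-z_c)^2\simeq-2\,\frac{D_\varepsilon}{D_{zz}}\,(\varepsilon-\varepsilon_*).
$$
They are real on one side of $\varepsilon_*$ and nonreal on the other. The same applies to $F$ as a function of $y$.

### D1. V not even and G > 0

Here $g=X^\ell/2+o(1)$, so Lemma 3 applies and $c_0=(X^\ell-1)/4+o(1)$. Let $\varepsilon_*$ be the first point of the interval at which
$$
c_0=\frac{\rho}{\sqrt{\sigma+\rho}}.
$$
The right side tends to zero, so this point exists and $\varepsilon_*\simeq\varepsilon_N$.

For real $y$ near $1$ we have $c=c_0+O(|\zeta|)$. Hence, with constants $C,C'$ independent of $N$,
$$
F\ge(1-C\sigma)\zeta^2-C\rho|\zeta|+c_0(\rho\chi-2\sigma c_0)\ge c_0(\rho\chi-2\sigma c_0)-C'\rho^2.
$$
At $\varepsilon_*$ we have $\sigma c_0=o(\rho)$ and $\rho=o(c_0)$, so the right side is positive. The roots of $F$ are then nonreal. Thus $\varepsilon_c\le\varepsilon_*$, which proves (8).

At $\varepsilon_c$ the two roots coincide, by continuity. There
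$$
0\le c_0\le\rho/\sqrt{\sigma+\rho},
$$
since $c_0<0$ would give $F(y_0)<0$ and two distinct real roots. At the double root, $F_y=0$ gives $\zeta=O(\rho+\sigma|c|)$. Together with $c=c_0+O(|\zeta|)$, this yields $\zeta=O(\rho)$, $c=o(1)$ and $\sigma c=o(\rho)$.

We also have $\varepsilon\zeta_\varepsilon=o(1)$ and $\varepsilon c_\varepsilon\to\ell/4$. Therefore
$$
\varepsilon F_\varepsilon=2\zeta\,\varepsilon\zeta_\varepsilon+\varepsilon c_\varepsilon(\rho\chi-2\sigma c)+c\,\varepsilon(\rho\chi)_\varepsilon\simeq\frac\ell4\,\rho\,\psi(\tfrac12),\qquad F_{yy}\to2.
$$
The fold is transversal. Since $\Lambda_N=s|\operatorname{Im}y|/\sqrt2$, we obtain (9) with
$$
C_N^2\simeq\frac{\pi^2\ell\,\psi(\frac12)\,\rho(\varepsilon_c)}{8N^2\varepsilon_c}.\tag{D1}
$$

### D2. V even

Now $D=Wf$ exactly, and $f=(2z-1)^2-X^{2\ell}+o(1)$. Each factor has one simple zero near $1$. These zeros are real, even when they coincide.

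The remaining root is $z=(1-X^\ell)/2+o(1)$. It crosses zero at $X=1+o(1)$, with $\varepsilon\,\partial_\varepsilon z\to-\ell/2$. This proves (8) and (9), with
$$
C_N^2\simeq\frac{\pi^2\ell}{2N^2\varepsilon_c}.
$$

### D3. V not even, G < 0 and ℓ ≥ n

Here $D$ converges to the cubic (C4) with $P'>0$ and $R=X^dR_0(z)$, where $\min_{(1/2,1)} R_0=1$.

At $X=1$, Eq. (C3) gives $Q(0)>0>Q(1/2)$, so one root lies in $(0,1/2)$. A minimizer $z_*\in(1/2,1)$ of $R_0$ is a multiple root. Since $Q$ is a cubic, $z_*$ is exactly double and the first root is simple. In particular $R_0''(z_*)>0$. Also $Q_X(z_*)<0$.

Thus $Q$ has a transversal fold at $(z_*,1)$, with nonreal roots for $X>1$. By the implicit function theorem applied to $D=D_z=0$, the fold persists for large $N$. This proves (8) and (9), with
$$
C_N^2\simeq\frac{\pi^2d}{2z_*R_0''(z_*)\,N^2\varepsilon_c}.
$$

### D4. V not even, G < 0 and ℓ < n

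Now $P'\to0$, and
$$
D\to(1-z)\big[(2z-1)^2-X^{2\ell}\big].
$$
For each fixed $X>1$ and large $N$ there is a negative root. This proves (8).

At $\varepsilon_c$, one root is simple and close to $0$, with $\varepsilon\,\partial_\varepsilon z\to-\ell/2$. The other two are close to $1$. We show that, if they coincide, they form a transversal fold.

By (B4), $D=Wf+e$, where $e\ne0$, $e\to0$, and $e_z,\ \varepsilon e_\varepsilon=O(|e|)$. At a double root near $1$, both $W$ and $f$ tend to zero, and $Wf=-e\neq0$. The equation $D_z=0$ reads
$$
-f\,[1+o(1)]+4W[1+o(1)]=O(|Wf|),
$$
so $f\simeq4W$. Hence $\varepsilon D_\varepsilon\simeq-2\ell W\ne0$, while $D_{zz}\to-8$. The fold is transversal.

Instability can begin only if the small root vanishes or the other two roots coincide. Since the block is stable below $\varepsilon_c$, each of these events produces a growth rate of the form (9) above $\varepsilon_c$. If both occur, the larger rate also has this form. This completes the proof of parts (ii) and (iii).

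### D5. Proof of Eq. (13)

Let $\alpha\ne0$, $\Delta>0$ and $\varepsilon=\mathcal E/N^2$. By Lemma 4, only the finitely many $k$ with $\pi^2k^2\le4\Delta\mathcal E$ can be unstable for large $N$.

For each of them $g$ is bounded and $\rho\simeq2\alpha^2\mathcal E/N^2$. At the roots of (C1), $\chi\to1$ and $c=g/2-1/4+o(1)$. Hence the two values of $N(y-y_0)$ tend to the two square roots of
$$
\lim_{N\to\infty}N^2c\,(\sigma c-\rho)=-\lim_{N\to\infty}\frac{N^2}{4\sigma}\Big(G-\frac\sigma2\Big)\Big(\frac\sigma2-G+2\rho\Big).
$$
The growth rate is $s|\operatorname{Im}y|/\sqrt2$, and (13) follows. If the limit above is positive, the two roots have different real parts. They cannot be conjugate, so they are real.

### D6. The nonlinear escape time

Part (iv) follows from (9) and a standard argument. Let $T_0=2\pi/\Omega$. The linear part of the Poincaré map has spectral radius $e^{\Lambda_NT_0}$.

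Take any $\Lambda'>\Lambda_N$. In an adapted norm, on a small enough neighbourhood, the Poincaré map increases the distance to its fixed point by a factor of at most $e^{\Lambda'T_0}$. The return times there are arbitrarily close to $T_0$. Hence $\liminf T_\delta/\ln(1/\delta)\ge1/\Lambda_N$.

Conversely, the multipliers of largest modulus have a strong unstable manifold [17]. Its backward trajectories approach the orbit as $O(e^{-\Lambda''|t|})$ for every $\Lambda''<\Lambda_N$. Choose a point of this manifold off the orbit, and let $\xi$ be smaller than its distance from the orbit. Starting on its backward trajectory gives $T_\delta\le\ln(1/\delta)/\Lambda''+O(1)$. This proves part (iv).

## Appendix E: Computation of G

### E1. The α+β potential

Let $A_1$ be the amplitude of the first harmonic of $x$, so that $A_1^2=2\varepsilon+O(\varepsilon^2)$. Put $\lambda_1=\alpha^2A_1^2$ and $\lambda_2=\beta A_1^2$. Equation (2) gives
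$$
x=A_1\Big[\cos\tau+\frac{\lambda_2}{32}\cos3\tau+\cdots\Big],\qquad \frac{\Omega^2}{2}=1+\frac{3\lambda_2}{4}+\frac{3\lambda_2^2}{128}+\cdots.
$$
In (4) insert $a=1+3\beta x^2$, $b=2\alpha x$ and
$$
q=\cos\tau+q_3\cos3\tau+\cdots,\qquad v=\alpha A_1(v_0+v_2\cos2\tau+\cdots).
$$
The harmonics $3$, $0$ and $2$ give, up to $O(\varepsilon^2)$,
$$
q_3=\frac{\lambda_1}{8}+\frac{3\lambda_2}{32},\qquad v_0=-1+\frac{3\lambda_2}{4},\qquad v_2=1+q_3-\frac{47\lambda_2}{32}.
$$
The first harmonic then gives, up to $O(\varepsilon^3)$,
$$
\begin{aligned}
G&=\frac{3\lambda_2}{2}+\frac{3\lambda_2^2}{128}+\frac{3\lambda_2q_3}{4}+\lambda_1\Big(2v_0+v_2+\frac{\lambda_2}{32}\Big)\\
&=\frac{3\lambda_2}{2}-\lambda_1+\frac{\lambda_1^2}{8}+\frac{\lambda_1\lambda_2}{4}+\frac{3\lambda_2^2}{32}.
\end{aligned}
$$
For $\lambda_2=2\lambda_1/3$ this equals $\lambda_1^2/3$. Equation (11) follows. Terms of $V$ of order five or more do not affect the coefficient of $\varepsilon$.

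### E2. Adding an even power

Add $\chi_0r^{2l+2}/(2l+2)$ to $V$ at fixed $\varepsilon$. Then $\Omega^2$ changes by $O(\varepsilon^l)$, $b$ changes by $O(\varepsilon^{l+1/2})$, and $a$ changes by
$$
\delta a=(2l+1)\chi_0(2\varepsilon)^l\cos^{2l}\tau+O(\varepsilon^{l+1}).
$$
Both before and after the change, the solution of (4) satisfies $q=\cos\tau+O(\varepsilon)$ and $v=O(\varepsilon^{1/2})$. Pair each of the two systems with the solution of the other and subtract. With $\langle\cdot\rangle$ denoting the average over $\tau$, this gives
$$
\delta G=\langle\delta a\rangle+\langle\delta a\cos2\tau\rangle-\tfrac12\delta\Omega^2+O(\varepsilon^{l+1}).
$$
Apply the same pairing to $\frac12\Omega^2p''+ap=0$, whose solution $\dot x$ is proportional to $\sin\tau+O(\varepsilon)$. This gives
$$
0=\langle\delta a\rangle-\langle\delta a\cos2\tau\rangle-\tfrac12\delta\Omega^2+O(\varepsilon^{l+1}).
$$
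Hence $\delta G=2\langle\delta a\cos2\tau\rangle+O(\varepsilon^{l+1})$. Since $\langle\cos^{2l}\tau\cos2\tau\rangle=4^{-l}\binom{2l}{l-1}$, this is (14).
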